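\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ngo}{\mathfrak{n}}
\newcommand{\ggo}{\mathfrak{g}}
\newcommand{\pg}{\mathfrak{p}}
\newcommand{\cca}{\mathcal{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Gl}{\mathrm{GL}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\ddt}{\tfrac{\mathrm{d}}{\mathrm{d}t}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\scalar}{sc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Ricg}{\Ric^{\gamma}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[Minimal compatible metrics]{An elementary proof of Lauret's theorem on
minimal compatible metrics on nilmanifolds}
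\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a nilpotent Lie group with an invariant geometric structure.
J. Lauret proved that a compatible left invariant metric is minimal if and
only if it is a soliton for the invariant Ricci flow, if and only if its
invariant Ricci operator is a scalar plus a derivation, and that such a metric
is unique up to isometry and scaling. We give a short proof based on the polar
decomposition of a matrix, Jensen's inequality and first derivatives.
Uniqueness comes from choosing the shortest linear map between two critical Lie
brackets. The soliton condition is handled by a quadratic equation, with no
information on isometry groups.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A symplectic, complex or hypercomplex structure on a nilpotent Lie group has
many compatible left invariant metrics. In \cite{L}, J. Lauret singled out at
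most one of them, up to isometry and scaling, and used its curvature to tell
structures apart. The purpose of this note is to prove his theorem from
scratch, by linear algebra and calculus.

\subsection{Minimal metrics and solitons}
Let $N$ be a simply connected nilpotent Lie group with Lie algebra $\ngo$ and
an invariant geometric structure $\gamma$. The \emph{invariant Ricci operator}
$\Ricg_g$ of a compatible metric $g$ is the component of the Ricci operator in
the Lie algebra of the stabilizer of $\gamma$. The metric is \emph{minimal} if
$\tr(\Ricg_g)^2$ is as small as possible among compatible metrics, once these
are normalized to have the same scalar curvature. It is an \emph{invariant
Ricci soliton} if the normalized flow defined by $\Ricg$ moves it by a
one-parameter group of diffeomorphisms. Precise definitions are in Section
\ref{structures}.

\begin{theorem}\label{main}\cite[Theorem 1.1]{L}
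Let $\gamma$ be an invariant geometric structure on $N$, integrable or not. For
a compatible left invariant metric $g$, the following are equivalent:
\begin{itemize}
\item[(i)] $g$ is minimal.
\item[(ii)] $g$ is an invariant Ricci soliton.
\item[(iii)] $\Ricg_g\in\RR I+\Der(\ngo)$.
\end{itemize}
Any two compatible metrics with these properties are isometric up to scaling,
by an automorphism of $\ngo$ which is a positive multiple of a map preserving
$\gamma$.
\end{theorem}

\subsection{The moment map and earlier proofs}
The idea of \cite{L}, which we keep, is to fix the inner product and move the
Lie bracket. Then $\Ricg$ becomes a moment map $m$. Two substantial results are
quoted in \cite{L} to complete the proof.

The first says that the critical points of $\|m\|^2$ on an orbit are global
minima and form a single orbit of the maximal compact subgroup. It is due to
F. Kirwan \cite{K} and L. Ness \cite{N} for complex groups, and to A. Marian
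\cite{M} for real ones. P. Heinzner, G. Schwarz and H. St\"otzel \cite{HSS}
treat the real case within the theory of the Kirwan--Ness stratification, with
its parabolic subgroups and semistable sets. C. B\"ohm and R. Lafuente
\cite{BL} have given a self-contained account of that theory. The closest work
to ours is that of V. Georgoulas, J. Robbin and D. Salamon
\cite[Chapter 6]{GRS} on complex groups. They obtain uniqueness by following
two gradient lines of the Kempf--Ness function in a symmetric space, showing
that their distance does not increase, and passing to a limit along a sequence
of times going to infinity.

The second is E. Wilson's description of the isometries of a nilmanifold
\cite{W}. It serves to replace the diffeomorphisms in (ii) by automorphisms.

\subsection{The present proof}
We prove the first result directly and do not need the second. There are two
simplifications.

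For uniqueness, we take the \emph{shortest} group element $ke^A$ carrying one
critical ray to the other. The first order condition makes $A$ orthogonal to
the moment map at both ends. This is all that the classical argument of
G. Kempf and L. Ness \cite{KN} for two \emph{zeros} of the moment map really
uses (cf.\ \cite[Chapter 2]{GRS}), so that argument applies unchanged. No flow,
stratification or parabolic subgroup is involved. Positioning two metrics by
minimizing over automorphisms is a device familiar from the work of S. Bando and
T. Mabuchi \cite{BM} in K\"ahler geometry.

For (ii), we use the well-known principle that a monotone invariant of a flow
is stationary on solitons (see e.g.\ \cite{P}). The difficulty is that the
diffeomorphisms need not preserve $\gamma$, so $\tr(\Ricg)^2$ is not obviously
constant along a soliton. We observe that it solves a quadratic equation with
constant coefficients.

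The remaining steps are known arguments, included for completeness. In
particular, our proof that critical points are minima is X. Chen's proof of the
moment-weight inequality (\cite{C}, see \cite[Chapter 6]{GRS}) in an easy
special case, and (iii)$\Rightarrow$(ii) is as in \cite{L}. The only geometric
fact quoted in the proof is the formula for the Ricci curvature, recalled in the
Appendix.

\section{Compatible metrics and the invariant Ricci flow}\label{structures}

Let $n=\dim\ngo$ and let $\mu$ be the bracket of $\ngo$. Left invariant metrics
are identified with inner products on $\ngo$, and $h^*g=g(h\cdot,h\cdot)$ for
$h\in\Gl(\ngo)$. A \emph{geometric structure} is a tensor, or a set of tensors,
$\gamma$ on $\ngo$, together with a set $\cca$ of \emph{compatible} inner
products. Let $G\subset\Gl(\ngo)$ be the stabilizer of $\gamma$, with Lie
algebra $\ggo$. We use only the following two features of the setting of
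\cite[Sections 2 and 3]{L}: for $g\in\cca$,
\[
\cca=\{h^*g:h\in G\},\qquad\text{and $G$ is closed under the $g$-transpose }
h\mapsto h^\T .
\]
This covers symplectic, complex and hypercomplex structures, their `almost'
versions, and $\gamma=0$.

Given $g\in\cca$, let $K$ be the group of orthogonal elements of $G$, and $\pg$
the space of symmetric elements of $\ggo$. Symmetric maps always carry the
inner product $\la A,B\ra=\tr AB$. We have
\begin{equation}\label{polar}
G=K\exp\pg .
\end{equation}
Indeed, if $h=ke^A$ is the polar decomposition of $h\in G$, then
$e^{2A}=h^\T h$ fixes $\gamma$. Since $A$ acts on tensors diagonalizably with
real eigenvalues, $A.\gamma=0$. Hence $A\in\pg$ and $k\in K$.

We denote by $\Ricg_g$ the orthogonal projection of the Ricci operator $\Ric_g$
onto $\pg$, and by $\scalar(g)$ the scalar curvature. These make sense for all
$g$ in the cone $\RR_{>0}\cca$. If $N$ is not abelian then $\scalar(g)<0$ (see
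\eqref{ricmom}), and we put
\[
F(g)=\frac{\tr(\Ricg_g)^2}{\scalar(g)^2},\qquad
c_g=\frac{\tr(\Ricg_g)^2}{\scalar(g)},\qquad D_g=\Ricg_g-c_gI .
\]
The function $F$ is scale invariant.

\begin{definition}\label{minimal}
A metric $g\in\cca$ is \emph{minimal} if it minimizes $\tr(\Ricg)^2$ among the
metrics in $\RR_{>0}\cca$ with scalar curvature $\scalar(g)$. Equivalently, $g$
minimizes $F$ on $\cca$.
\end{definition}

Up to a constant factor, $F$ is the functional minimized in
\cite[Section 4]{L}. The wording of the definition in \cite{L} leaves the
rescaling of the competitors implicit. This makes no difference when $\cca$ is
a cone, as in the complex and hypercomplex cases. In general the theorem would
be false without the rescaling (see Example \ref{example}).

The \emph{normalized invariant Ricci flow} is, for a fixed choice of sign,
\begin{equation}\label{flow}
\ddt g_t=\pm\, g_t(D_{g_t}\cdot,\cdot).
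\end{equation}
By \eqref{polar}, the cone $\RR_{>0}\cca$ is the manifold
$\{(e^A)^*g:A\in\pg+\RR I\}$, for any of its points $g$. As $D_g\in\pg+\RR I$,
equation \eqref{flow} is an ordinary differential equation on this manifold.

\begin{definition}
A metric $g\in\cca$ is an \emph{invariant Ricci soliton} if the solution of
\eqref{flow} with $g_0=g$ has the form $g_t=\varphi_t^*g$, for a one-parameter
group $\varphi_t$ of diffeomorphisms of $N$.
\end{definition}

If $N$ is abelian, all the metrics are flat, the flow is understood to be
stationary, and Theorem \ref{main} is trivial. We assume from now on that
$\mu\ne0$.

\section{The square norm of the moment map}\label{moment}

In this section $G\subset\Gl(n,\RR)$ is any closed subgroup satisfying
\eqref{polar}. It acts linearly on a Euclidean space $V$, with $K$ acting by
orthogonal maps and $\pg$ by symmetric ones. For $0\ne v\in V$, define
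$m(v)\in\pg$ and $F(v)$ by
\[
\la m(v),A\ra=\frac{\la A.v,v\ra}{\|v\|^2}\quad(A\in\pg),\qquad
F(v)=\|m(v)\|^2 .
\]
The function $F$ is invariant under $K$ and under scaling. With $B=m(v)$ held
fixed, $\dif F_v$ is twice the differential at $v$ of
$u\mapsto\la B.u,u\ra/\|u\|^2$, that is,
\begin{equation}\label{grad}
\dif F_v(w)=\frac{4}{\|v\|^2}\,\big\la m(v).v-F(v)v,\;w\big\ra .
\end{equation}
So $v$ is a critical point of $F$ if and only if $m(v).v=F(v)v$. This is the
same as $m(v).v\in\RR v$, since $\la m(v).v,v\ra=F(v)\|v\|^2$.

We define the \emph{length} of $h\in\Gl(n,\RR)$, with polar decomposition
$h=ke^A$, to be $\ell(h)=\|A\|$. The function $\ell$ is continuous, and its
sublevel sets are compact. It depends only on the singular values of $h$, so it
is unchanged by transposition and by orthogonal factors. We need the following
standard computation.

\begin{lemma}\label{length}
If $h=ke^A$ is a polar decomposition and $B$ is symmetric, then
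\[
\ddt\big|_0\,\ell(he^{tB})^2=2\la A,B\ra
\qquad\text{and}\qquad \ell(e^Bh)\le\ell(h)+\|B\| .
\]
\end{lemma}

\begin{proof}
We have $\ell(he^{tB})^2=\tr f(P_t)$, where $f(x)=\frac14(\log x)^2$ and
$P_t=e^{tB}e^{2A}e^{tB}$. The rule $\ddt\tr f(P_t)=\tr(f'(P_t)P_t')$ is clear
for polynomials, and extends to $f$ by $C^1$ approximation on compact intervals.
At $t=0$ it gives $\tr\big(Ae^{-2A}(Be^{2A}+e^{2A}B)\big)=2\tr AB$.

Applying this formula at each point of the curve $h^\T e^{tB}$, we see by
Cauchy--Schwarz that $\ell(e^{tB}h)=\ell(h^\T e^{tB})$ has derivative at most
$\|B\|$ wherever it is nonzero. The inequality follows.
\end{proof}

\begin{theorem}[Kirwan, Ness, Marian]\label{critical}
Let $0\ne v\in V$.
\begin{itemize}
\item[(a)] $v$ is a critical point of $F$ if and only if it minimizes $F$ on
$G.v$.
\item[(b)] If $v$ and $w\in G.v$ are both critical, then $w\in\RR_{>0}K.v$.
\end{itemize}
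\end{theorem}

\begin{proof}
Put $B=m(v)$.

(a) If $v$ minimizes $F$ on $G.v$, then $\dif F_v$ vanishes on $B.v$. It also
vanishes on $v$, by scale invariance. Taking $w=B.v-F(v)v$ in \eqref{grad}
shows that $v$ is critical.

For the converse, let $w\neq0$ and $h=ke^A\in G$. Write $w=\sum w_a$ with
$A.w_a=aw_a$, the sum being over the distinct eigenvalues, and let
$p_a=\|w_a\|^2/\|w\|^2$. By Jensen's inequality,
\begin{equation}\label{jensen}
\log\frac{\|h.w\|}{\|w\|}=\tfrac12\log\sum p_ae^{2a}\ \ge\ \sum p_aa
=\la m(w),A\ra\ \ge\ -\|m(w)\|\,\ell(h).
\end{equation}
Suppose that $v=h.w$ is critical, so that $e^{-tB}h.w=e^{-t\|B\|^2}v$. We apply
\eqref{jensen} to $e^{-tB}h$, $t>0$, and use Lemma \ref{length}:
\[
\log\frac{\|v\|}{\|w\|}-t\|B\|^2\ \ge\ -\|m(w)\|\,\big(\ell(h)+t\|B\|\big).
\]
Comparing the coefficients of $t$ gives $\|B\|^2\le\|m(w)\|\,\|B\|$. Hence
$F(v)\le F(w)$.

(b) The set $S=\{h\in G:h.v\in\RR_{>0}w\}$ is nonempty and closed in
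$\Gl(n,\RR)$, so it has an element $ke^A$ of least length. We may replace $w$
by $e^A.v$, which is a positive multiple of $k^{-1}.w$ and so is still critical.
Then $e^A$ has least length in $S$. Put $C=m(w)$.

Since $B.v\in\RR v$ and $C.w\in\RR w$, the curves $e^Ae^{tB}$ and
$e^{tC}e^A=(e^Ae^{tC})^\T$ lie in $S$. Lemma \ref{length} therefore gives
\[
\la A,B\ra=\la A,C\ra=0 .
\]
With $v_t=e^{tA}.v$, this says that $\la A.v_t,v_t\ra$ vanishes at $t=0$ and at
$t=1$. But its derivative is $2\|A.v_t\|^2\ge0$. Hence $A.v=0$ and $w=v$.
\end{proof}

\section{Varying the Lie bracket}\label{brackets}

We return to $(N,\gamma)$ and fix $g=\la\cdot,\cdot\ra\in\cca$. Let
$V=\Lambda^2\ngo^*\otimes\ngo$, with norm
$\|\lambda\|^2=\sum_{ij}\|\lambda(X_i,X_j)\|^2$ for an orthonormal basis
$\{X_i\}$. The group $\Gl(\ngo)$ and its Lie algebra act on $V$ by
\[
h.\lambda=h\lambda(h^{-1}\cdot,h^{-1}\cdot),\qquad
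A.\lambda=A\lambda(\cdot,\cdot)-\lambda(A\cdot,\cdot)-\lambda(\cdot,A\cdot).
\]
Orthogonal maps act orthogonally and symmetric maps symmetrically. Also
$I.\lambda=-\lambda$, and $A.\mu=0$ means that $A\in\Der(\ngo)$.

For a nilpotent Lie bracket $\lambda\neq 0$, we write $\Ric_\lambda$,
$\Ricg_\lambda$ and $\scalar(\lambda)$ for the curvatures of
$(\ngo,\lambda,g)$. By the Appendix,
$\tr(\Ric_\lambda A)=\frac14\la A.\lambda,\lambda\ra$ for every symmetric $A$.
Taking $A=I$ and then $A\in\pg$, we get
\begin{equation}\label{ricmom}
\scalar(\lambda)=-\tfrac14\|\lambda\|^2,\qquad
\Ricg_\lambda=|\scalar(\lambda)|\,m(\lambda).
\end{equation}
Each $h\in\RR_{>0}G$ is an isometric isomorphism
$(\ngo,\mu,h^*g)\to(\ngo,h.\mu,g)$ which normalizes $\ggo$. Therefore
\begin{equation}\label{dict}
\Ricg_{h^*g}=h^{-1}\Ricg_{h.\mu}h,\qquad \scalar(h^*g)=\scalar(h.\mu),\qquad
F(h^*g)=F(h.\mu).
\end{equation}

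\begin{proof}[Proof of Theorem \ref{main}]
Write $s=\scalar(g)$ and $D=D_g$. By \eqref{ricmom} and \eqref{grad},
\begin{equation}\label{key}
D.\mu=|s|\,\big(m(\mu).\mu-F(\mu)\mu\big),\qquad
\dif F_\mu(D.\mu)=\|D.\mu\|^2/s^2 .
\end{equation}
Condition (iii) says that $m(\mu).\mu\in\RR\mu$. Thus
\[
\text{(iii)}\iff\mu\text{ is a critical point of }F\iff D.\mu=0 .
\]

(i)$\Leftrightarrow$(iii). By \eqref{dict}, $g$ is minimal exactly when $\mu$
minimizes $F$ on $G.\mu$. So this is Theorem \ref{critical}(a).

\smallskip
\emph{Uniqueness.} Let $g$ and $h^*g$ be minimal, with $h\in G$. Then $\mu$ and
$h.\mu$ both minimize $F$ on $G.\mu$. By Theorem \ref{critical},
$h.\mu=a\,(k.\mu)$ for some $a>0$ and $k\in K$. The map $\varphi=ak^{-1}h$ then
fixes $\mu$, and $\varphi^*g=a^2h^*g$. As $N$ is simply connected, $\varphi$
integrates to an automorphism of $N$, which is the required isometry.

\smallskip
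(iii)$\Rightarrow$(ii). Since $D$ is a derivation lying in $\pg+\RR I$, the
maps $\varphi_t=e^{\pm tD/2}$ are automorphisms lying in $\RR_{>0}G$. For
$g_t=\varphi_t^*g=g(e^{\pm tD}\cdot,\cdot)$, formula \eqref{dict} gives
$D_{g_t}=\varphi_t^{-1}D\varphi_t=D$. Hence $g_t$ solves \eqref{flow}.

\smallskip
(ii)$\Rightarrow$(iii). Let $g_t=\varphi_t^*g$ solve \eqref{flow}. Fix $t$, and
let $L\in\Gl(\ngo)$ be the differential of $\varphi_t$ at the identity,
followed by left translation back to the identity. The group law gives
$g_{t+r}=\varphi_t^*g_r$ on $N$, so by left invariance $g_{t+r}=L^*g_r$ on
$\ngo$ for all $r$. Differentiating at $r=0$ we obtain $D_{g_t}=L^{-1}DL$.
Moreover $\scalar(g_t)=s$, because $g_t$ is isometric to $g$. So the number
$c_t=c_{g_t}$ satisfies
\[
s\,c_t=\tr(D_{g_t}+c_tI)^2=\tr D^2+2c_t\tr D+nc_t^2 .
\]
This quadratic equation does not depend on $t$, and $c_t$ is continuous. Hence
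$c_t$ is constant, and so is $F(g_t)=c_t/s$.

Now write $g_t=(e^{A_t})^*g$ with $A_t\in\pg+\RR I$. Then $A_0=0$, and
$A_0'=\pm\frac12D$ by \eqref{flow}. It follows from \eqref{dict} and \eqref{key}
that
\[
0=\ddt\big|_0F(e^{A_t}.\mu)=\pm\frac{\|D.\mu\|^2}{2s^2}.
\]
Thus $D.\mu=0$.
\end{proof}

The variational characterization \cite[Theorem 1.2]{L} has been proved along the
way: it is Theorem \ref{critical} for this $V$.

\section{An example on the normalization}

The following example is not part of the proof. It shows that the rescaling in
Definition \ref{minimal} cannot be omitted. We use a theorem of R. Richardson
and P. Slodowy: if $v$ has least norm in $G.v$, then $G.v$ is closed in $V$
(\cite{RS}, see also \cite[Theorem 1.1]{BL}).

\begin{example}\label{example}
Let $X_1,\dots,X_6$ be an orthonormal basis with dual basis $\alpha_i$, and
consider the bracket and the almost-symplectic structure
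\[
\mu(X_1,X_2)=X_5,\quad\mu(X_3,X_4)=X_6,\qquad
\gamma=\alpha_1\wedge\alpha_2+\alpha_3\wedge\alpha_4+\alpha_5\wedge\alpha_6 .
\]
The operator $\Ric_\mu=\frac12\diag(-1,-1,-1,-1,1,1)$ commutes with the
associated almost-complex structure, whereas the elements of $\pg$ anticommute
with it. So $m(\mu)=0$. By \eqref{jensen}, a zero of $m$ has least norm in its
orbit, and hence $G.\mu$ is closed. By Theorem \ref{critical}(a), every critical
$\lambda\in G.\mu$ is also a zero of $m$, and so $\|\lambda\|^2=\|\mu\|^2=4$.

The set $\{\lambda\in G.\mu:\|\lambda\|^2=\frac{17}{2}\}$ is compact, and it
contains $\diag(1,1,1,1,2,\frac12).\mu$. A minimum point of $F$ on this set
gives a metric which minimizes $\tr(\Ricg)^2$ among the \emph{unscaled} elements
of $\cca$ with the same scalar curvature. That metric does not satisfy (iii).
\end{example}

\section{Appendix}

Let $\lambda$ be a nilpotent Lie bracket on $(\ngo,\la\cdot,\cdot\ra)$ and let
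$\{X_i\}$ be an orthonormal basis. The Ricci operator of the corresponding left
invariant metric is determined by (see \cite[7.38, 7.39]{B})
\[
\la\Ric_\lambda X,X\ra=-\tfrac12\sum_{ij}\la\lambda(X,X_i),X_j\ra^2
+\tfrac14\sum_{ij}\la\lambda(X_i,X_j),X\ra^2 .
\]
Given a symmetric map $A$, choose the basis so that $AX_i=a_iX_i$, and put
$\lambda_{ijk}=\la\lambda(X_i,X_j),X_k\ra$. The action of $A$ on $V$ multiplies
$\lambda_{ijk}$ by $a_k-a_i-a_j$. Since $\lambda_{ijk}^2=\lambda_{jik}^2$, we
obtain
\[
\tr(\Ric_\lambda A)=\tfrac14\sum_{ijk}(a_k-a_i-a_j)\lambda_{ijk}^2
=\tfrac14\la A.\lambda,\lambda\ra ,
\]
which is the identity of \cite{L} used in Section \ref{brackets}.

\end{document}
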